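\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\lambda}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Weak-type bounds for Hermite Bochner--Riesz means]
{A short proof of the weak-type endpoint bounds\\ for Hermite Bochner--Riesz means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B15; Secondary: 42B08, 42C10.}
\keywords{Bochner--Riesz means, Hermite operator, weak-type bounds, Cauchy's formula,
finite speed of propagation.}

\begin{abstract}
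Chen, Li, Ward and Yan proved that the Bochner--Riesz means of critical order for
$H=-\Delta+|x|^2$ on $\RR^n$, $n\ge2$, are uniformly of weak type $(p,p)$ when
$1\le p\le 2n/(n+2)$. We deduce this theorem from Karadzhov's projection estimate
by a short argument based on Mehler's formula and one contour integral.
\end{abstract}

\maketitle

\section{Introduction}

The classical Bochner--Riesz means on $\RR^n$, $n\ge 2$, are the Fourier multiplier
operators with symbols $(1-|\xi|^2/R^2)_+^\delta$. For $1\le p<2n/(n+1)$ they can be
bounded on $L^p$ only if $\delta$ exceeds the critical index
\[
\delta(p)=n\Big(\frac1p-\frac12\Big)-\frac12;
\]
see Herz \cite{Hz}. At $\delta=\delta(p)$ one therefore asks for a weak-type $(p,p)$
inequality. Christ \cite{C1,C2} obtained it for $p<2(n+1)/(n+3)$, Tao \cite{T} for
$p=2(n+1)/(n+3)$, and Seeger \cite{Se2} for all $p<4/3$ in the plane. Compact
manifolds are treated in \cite{ChS,Se1,T}. Chen, Ouhabaz, Sikora and Yan \cite{COSY}
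adapted Tao's argument to self-adjoint operators that have finite speed of propagation
and satisfy an estimate of Stein--Tomas type.

This paper concerns the Hermite operator $H=-\Delta+|x|^2$. The Hermite functions
$h_\nu$, $\nu\in\mathbb N_0^n$, form an orthonormal basis of $L^2(\RR^n)$, and
$Hh_\nu=(2|\nu|+n)h_\nu$. If $P_k$ is the orthogonal projection onto the eigenspace
with eigenvalue $2k+n$, the Bochner--Riesz means of $H$ are
\[
S_R^\delta(H)=\sum_{k\ge0}\Big(1-\frac{2k+n}{R^2}\Big)_+^\delta P_k .
\]
Their uniform boundedness on $L^p$ for $\delta>\delta(p)$ is due to Thangavelu
\cite{Th} when $p=1$ and to Karadzhov \cite{Kar} when $1\le p\le 2n/(n+2)$. It rests
on the projection estimate
\begin{equation}\label{proj}
\|P_kf\|_2^2\le C(2k+n)^{\delta(p)-1/2}\|f\|_p^2,
\qquad k\ge0,\quad n\ge2,\quad 1\le p\le\frac{2n}{n+2},
\end{equation}
for which see \cite{Kar} or Koch and Tataru \cite{KT}. Starting from \eqref{proj},
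Chen, Li, Ward and Yan \cite{CLWY} reached the critical index. Our aim is a simpler
proof of their result.

\begin{theorem}[\cite{CLWY}]\label{main}
Let $n\ge2$ and $1\le p\le 2n/(n+2)$. There is a constant $C=C(n,p)$ such that
\[
\big|\{x\in\RR^n:|S_R^{\delta(p)}(H)f(x)|>\alpha\}\big|\le C\alpha^{-p}\|f\|_p^p
\]
for all $f\in L^p(\RR^n)$, $R>0$ and $\alpha>0$.
\end{theorem}

The proof in \cite{CLWY} uses a Calder\'on--Zygmund decomposition and estimates four
contributions separately: the good function, and the bad functions on balls of radius
below $1/R$, between $1/R$ and $R$, and above $R$. It quotes two decompositions of the
multiplier from \cite{T,COSY} and adds a weighted estimate to one of them. The largest
balls require the bound
\begin{equation}\label{apriori}
\|(1+H)^{-(\delta(p)+1/2)/2}\|_{L^2\to L^{p,\infty}}<\infty,
\end{equation}
which is derived from the L\"owner--Heinz inequality, a weak-type $(1,1)$ theorem for
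Riesz transforms, and interpolation in Lorentz spaces. For $p=1$, Fan and Liu \cite{FL}
recently extended the theorem to anharmonic oscillators and operator-valued functions.
They run the stopping time over a finite range of scales, as we shall do. They quote the
same two decompositions, and handle the top scale by an $L^2\to L^1$ bound for a power
of the resolvent.

Our proof differs from that of \cite{CLWY} in three ways.

\begin{enumerate}
\item[(i)] \emph{Large cubes do not occur.} By Mehler's formula, the means are negligible
outside the ball $|x|<2R$. This proves the theorem when $\alpha^{-p}\|f\|_p^p\ge R^n$.
In the opposite case every stopping cube has side at most $R$. So neither
\eqref{apriori} nor the weighted multiplier estimate is needed.

\item[(ii)] \emph{There is no good function, and there are no small cubes.} We cut $f$
along a partition of all of $\RR^n$ into cubes of side at least $1/R$. One $L^2$
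estimate covers all the pieces.

\item[(iii)] \emph{The multiplier is decomposed by an explicit formula.} The required
factorization is read off from Cauchy's formula on the unit circle. No smooth cutoffs or
estimates of Fourier transforms enter.
\end{enumerate}

Apart from \eqref{proj}, we use only textbook facts: Mehler's formula, the Paley--Wiener
theorem, and finite speed of propagation for the wave equation. No lemma of
\cite{CLWY}, \cite{COSY} or \cite{T} is assumed.

The underlying $L^2$ scheme remains that of Tao \cite{T}, which builds on Fefferman
\cite{F} and Christ \cite{C1,C2}. In it the multiplier is written at each scale as
$m_j+\eta_jw_j$, where $m_j$ and $w_j$ have compactly supported Fourier transforms and
$\sum_j|\eta_j|^2$ is bounded. Our formula for $m_j$ is an instance of Hermite's contour
formula for interpolation \cite{Her}. Interpolation of power functions at the zeros of a
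cosine goes back to Bernstein \cite{Be}, and related integrals appear in \cite{CV}. He
and Sikora \cite{HS} use Cauchy's formula on a circle to pass from resolvent bounds to
Bochner--Riesz bounds above the critical order.

Section 2 contains three lemmas, which are combined in Section 3 to prove
Theorem~\ref{main}. Section 4 shows that the same proof applies to other confining
potentials.

\section{Preliminaries}

Fix $n$ and $p$ as in Theorem~\ref{main} and write $\delta=\delta(p)$, so that
\begin{equation}\label{delta}
\frac12\le\delta\le\frac{n-1}2,\qquad 2\delta+1=n\Big(\frac2p-1\Big).
\end{equation}
In Sections 2 and 3, the letter $C$ denotes constants depending only on $n$ and $p$. Put
\[
m(\la)=(1-\la^2)_+^\delta,\qquad A=\sqrt H/R,\qquad S=S_R^\delta(H)=m(A).
\]

Let $\cE_\tau$ be the class of even entire functions $F$ for which
$(1+|\la|)^2e^{-\tau|\Im\la|}F(\la)$ is bounded on $\CC$. For such $F$, the Fourier
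transform $\widehat F$ is continuous, and by the Paley--Wiener theorem it vanishes
outside $[-\tau,\tau]$. Thus
\[
F(A)=\frac1{2\pi}\int_{-\tau}^{\tau}\widehat F(t)\cos(t\sqrt H/R)\,dt .
\]
The wave equation for $H$ has finite speed of propagation: for $g\in L^2$, the function
$\cos(t\sqrt H)g$ is supported within distance $|t|$ of the support of $g$ (see
\cite{CGT,Si}). Hence
\begin{equation}\label{FS}
F\in\cE_\tau\ \Longrightarrow\
F(A)g\text{ is supported within distance $\tau/R$ of $\operatorname{supp}g$.}
\end{equation}

The first lemma expresses the familiar decay of Hermite functions outside the
classically allowed region.

\begin{lemma}\label{tail}
For all $R>0$ and $f\in L^p$, we have
$\displaystyle\int_{|x|\ge2R}|Sf|^p\,dx\le C\|f\|_p^p$.
\end{lemma}

\begin{proof}
Mehler's formula for the kernel of $e^{-H}$ (see \cite{Th}) reads, on the diagonal,
\[
\sum_\nu e^{-(2|\nu|+n)}h_\nu(x)^2=(2\pi\sinh2)^{-n/2}e^{-|x|^2\tanh1}\le e^{-3|x|^2/4}.
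\]
Also $(1-\mu/R^2)_+^\delta\le e^{R^2-\mu}$ for $\mu\ge0$. By the Cauchy--Schwarz
inequality, the kernel of $S$ therefore satisfies
$|S(x,y)|\le e^{R^2}e^{-3(|x|^2+|y|^2)/8}$. For $|x|\ge2R$ this is at most
$e^{-|x|^2/8}e^{-3|y|^2/8}$, and H\"older's inequality in $y$ gives the claim.
\end{proof}

For integers $j\ge0$ define
\[
T_j=\Big(2^j-\frac12\Big)\pi,\qquad
w_j(\la)=T_j^{-\delta}\bigg(\frac{\cos T_j\la}{T_j(1-\la^2)}\bigg)^{n}.
\]
Note that $2^j\le T_j\le2^j\pi$. Since $\cos T_j=0$, the singularities at $\pm1$ are
removable and $w_j\in\cE_{nT_j}$. For the same reason, for real $\la$,
\begin{equation}\label{cos}
|\cos T_j\la|\le\min\{1,T_jd\},\qquad\text{where }\ d=\big|1-|\la|\big|\le|1-\la^2|.
\end{equation}

\begin{lemma}\label{restr}
If $1\le2^j\le R^2$, then
$\|w_j(A)g\|_2^2\le C(2^j/R)^{n(1-2/p)}\|g\|_p^2$ for all $g\in L^p\cap L^2$.
\end{lemma}

\begin{proof}
Write $T=T_j$ and $v_k=T\big(1-(2k+n)/R^2\big)$. By \eqref{cos}, and since $T\ge1$,
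\[
\big|w_j(\sqrt{2k+n}/R)\big|\le CT^{-\delta}(1+|v_k|)^{-n},\qquad
2k+n\le R^2(1+|v_k|).
\]
As $0\le\delta-\frac12\le2n-2$, orthogonality and \eqref{proj} give
\[
\|w_j(A)g\|_2^2\le CT^{-2\delta}R^{2\delta-1}\|g\|_p^2\sum_{k\ge0}(1+|v_k|)^{-2}.
\]
The $v_k$ form an arithmetic progression with spacing $2T/R^2\le2\pi$, so the sum is at
most $CR^2/T$. We obtain the bound $C(R/T)^{2\delta+1}\|g\|_p^2$, and the lemma follows
from \eqref{delta}.
\end{proof}

The last lemma divides $m$ by $w_j$, leaving a remainder of exponential type.

\begin{lemma}\label{division}
There are functions $m_j\in\cE_{(n+1)T_j}$, with $m_0=0$, and continuous functions
$\eta_j$ on $\RR$, such that for all real $\la$
\begin{equation}\label{dec}
m(\la)=m_j(\la)+\eta_j(\la)w_j(\la)\quad(j\ge0),
\qquad\text{and}\qquad\sum_{j\ge0}|\eta_j(\la)|^2\le C.
\end{equation}
\end{lemma}

\begin{proof}
Since $w_0>0$ on $[-1,1]$, we may take $\eta_0=m/w_0$ there and $\eta_0=0$ elsewhere.

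Let $j\ge1$, and put $T=T_j$ and $W(z)=w_j(z)\cos Tz$. (The extra cosine will make
$\eta_j$ vanish at $\pm1$.) The principal branch $\phi(z)=(1-z^2)^\delta$ is holomorphic
in the unit disc and continuous on its closure. For $|z|=1$ and $y=|\Im z|>0$ we have
$|1-z^2|=2y$ and $|\cos Tz|\ge\sinh Ty$. Since $\delta\ge1/2$, it follows that
\begin{equation}\label{circle}
\bigg|\frac{\phi(z)}{W(z)}\bigg|\le\frac{(2Ty)^{n+\delta}}{(\sinh Ty)^{n+1}}
\le C(Ty)^{-1/2}e^{-Ty}.
\end{equation}
In particular $\phi/W$ is integrable on the circle, and so
\[
m_j(\la)=\frac1{2\pi i}\oint_{|z|=1}\frac{\phi(z)}{W(z)}\,\frac{W(z)-W(\la)}{z-\la}\,dz
\]
is an entire function. The substitution $z\mapsto-z$ shows that it is even. For complex
$\la$ with $|\la|\ne1$, we split the numerator $W(z)-W(\la)$ and apply Cauchy's formula
to get
\begin{equation}\label{cauchy}
m_j(\la)+W(\la)I(\la)=
\begin{cases}\phi(\la),&|\la|<1,\\ 0,&|\la|>1,\end{cases}
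\qquad
I(\la)=\frac1{2\pi i}\oint_{|z|=1}\frac{\phi(z)}{W(z)}\,\frac{dz}{z-\la}.
\end{equation}
Since $I$ is bounded for $|\la|\ge2$ and $W\in\cE_{(n+1)T}$, we have
$m_j\in\cE_{(n+1)T}$. For real $\la\neq\pm1$, formula \eqref{cauchy} is the identity in
\eqref{dec}, with $\eta_j(\la)=I(\la)\cos T\la$.

It remains to estimate $\eta_j$. For real $\la\ne\pm1$ and $|z|=1$ we have
$|z-\la|\ge\max\{y,d\}\ge y^{1/4}d^{3/4}$, with $d$ as in \eqref{cos}. By
\eqref{circle} and the inequality $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$,
\[
|I(\la)|\le Cd^{-3/4}\,T^{1/4}\int_0^{\pi/2}(T\sin\theta)^{-3/4}e^{-T\sin\theta}\,d\theta
\le C(Td)^{-3/4}.
\]
Together with \eqref{cos}, this gives
\[
|\eta_j(\la)|\le C\min\big\{(2^jd)^{1/4},\,(2^jd)^{-3/4}\big\}.
\]
Thus $\eta_j$ extends continuously by $\eta_j(\pm1)=0$, and the identity in \eqref{dec}
persists at $\pm1$. Summing two geometric series yields $\sum_j|\eta_j(\la)|^2\le C$.
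\end{proof}

\section{Proof of Theorem~\ref{main}}

We may assume that $R>1$, since otherwise $S=0$. For fixed $R$ the operator $S$ has a
Schwartz kernel and is bounded on $L^p$, so by density we may take $f$ bounded with
compact support. After replacing $f$ by $f/\alpha$, we have to show that
\begin{equation}\label{goal}
|\{|Sf|>1\}|\le C\|f\|_p^p .
\end{equation}
Lemma~\ref{tail} and Chebyshev's inequality bound the left side by $CR^n+C\|f\|_p^p$.
We may therefore also assume that
\begin{equation}\label{small}
\|f\|_p^p\le R^n .
\end{equation}

\smallskip\noindent{\bf The partition.}
For $j\ge0$ let $\cD_j$ be the grid of cubes $2^jR^{-1}(a+[0,1)^n)$, $a\in\ZZ^n$. Call
a cube $Q\in\bigcup_{j\ge0}\cD_j$ \emph{heavy} if $\int_Q|f|^p>|Q|$. By \eqref{small},
heavy cubes have side less than $R$. Let $\cQ$ consist of the maximal heavy cubes,
together with those cubes of $\cD_0$ that lie in no heavy cube. Then $\cQ$ is a partition
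of $\RR^n$, and $\cQ_j=\cQ\cap\cD_j$ is empty unless $2^j\le R^2$. Write
\[
f=\sum_{j\ge0}f_j,\qquad f_j=\sum_{Q\in\cQ_j}f_Q,\qquad f_Q=f\mathbf 1_Q.
\]
Only finitely many terms are nonzero. No cube of $\cQ$ has a heavy parent, so
\begin{equation}\label{avg}
\|f_Q\|_p^p\le2^n|Q|,\qquad Q\in\cQ .
\end{equation}

For $Q\in\cQ_j$ let $Q^*$ be the set of points within distance $(n+1)\pi2^j/R$ of $Q$.
By \eqref{FS}, both $m_j(A)f_Q$ and $w_j(A)f_Q$ are supported in $Q^*$. We have
$|Q^*|\le C|Q|$, and for each fixed $j$ no point lies in more than $C$ of the sets
$Q^*$, $Q\in\cQ_j$. The cubes of $\bigcup_{j\ge1}\cQ_j$ are heavy and disjoint, so
\[
E=\bigcup_{j\ge1}\bigcup_{Q\in\cQ_j}Q^*
\qquad\text{satisfies}\qquad |E|\le C\|f\|_p^p .
\]
Since $m_0=0$, every $m_j(A)f_j$ vanishes outside $E$. By Lemma~\ref{division}, $Sf$
therefore agrees almost everywhere outside $E$ with
\[
u=\sum_{j\ge0}\eta_j(A)w_j(A)f_j .
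\]

\smallskip\noindent{\bf The $L^2$ estimate.}
On the range of $P_k$ the operators $\eta_j(A)$ act as scalars. So the Cauchy--Schwarz
inequality and \eqref{dec} give $\|P_ku\|_2^2\le C\sum_j\|P_kw_j(A)f_j\|_2^2$. We sum
over $k$, and then use in turn the bounded overlap of the sets $Q^*$,
Lemma~\ref{restr}, and \eqref{avg}:
\begin{align*}
\|u\|_2^2&\le C\sum_j\|w_j(A)f_j\|_2^2
\le C\sum_j\sum_{Q\in\cQ_j}\|w_j(A)f_Q\|_2^2\\
&\le C\sum_{Q\in\cQ}\bigg(\frac{\|f_Q\|_p^p}{|Q|}\bigg)^{2/p-1}\|f_Q\|_p^p
\le C\|f\|_p^p .
\end{align*}
Hence $|\{|Sf|>1\}|\le|E|+\|u\|_2^2\le C\|f\|_p^p$. This is \eqref{goal}, and
Theorem~\ref{main} is proved. \qed

\section{Extensions}

The argument does not depend on the exact eigenvalues or eigenfunctions of $H$. Let
$H_V=-\Delta+V$, where $V$ is continuous and $V(x)\ge\omega^2|x|^2$ for some
$0<\omega\le1$. This operator has discrete spectrum, contained in $[n\omega,\infty)$.
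Let $\Pi_k$ be its spectral projection for the interval $[k,k+1)$. Constants may now
depend on $V$.

\begin{theorem}\label{ext}
Let $n\ge2$ and $1\le p\le2n/(n+2)$, and suppose that
\begin{equation}\label{cluster}
\|\Pi_kf\|_2^2\le C(1+k)^{\delta(p)-1/2}\|f\|_p^2,\qquad k=0,1,2,\dots.
\end{equation}
Then the operators $(1-H_V/R^2)_+^{\delta(p)}$ are of weak type $(p,p)$, uniformly in
$R>0$.
\end{theorem}

By \cite[Theorem 4]{KT}, the estimate \eqref{cluster} holds when $V\sim|x|^2$,
$|\nabla V|\sim|x|$ and $|\partial_x^2V|\le1$. Thus Theorem~\ref{ext} includes the
extension to such potentials given in \cite{CLWY}.

\begin{proof}
We may assume that $R^2\ge\omega$, since otherwise the means vanish. Property \eqref{FS}
holds for $H_V$ because $V\ge0$, and Lemma~\ref{division} does not involve the operator.
We check the other two lemmas.

By the Trotter product formula, the heat kernel of $H_V$ is nonnegative and at most that
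of $-\Delta+\omega^2|x|^2$. Let $\{\psi_i\}$ be an orthonormal basis of eigenfunctions
of $H_V$, with eigenvalues $\mu_i$. Mehler's formula gives, for almost every $x$,
\[
\sum_ie^{-\mu_i}|\psi_i(x)|^2=\int|e^{-H_V/2}(x,y)|^2\,dy\le Ce^{-b|x|^2},
\qquad b=\omega\tanh\omega .
\]
So the proof of Lemma~\ref{tail} applies, with the region $|x|\ge2R/\sqrt b$ in place of
$|x|\ge2R$.

Lemma~\ref{restr} is needed for $2^j\le\max\{1,R^2\}$, and in this range
$T_j/R^2\le\pi/\omega$. Put $v_k=T_j(1-k/R^2)$. Then $1+T_j|1-\mu/R^2|$ is comparable to
$1+|v_k|$ for $k\le\mu<k+1$, and $1+k\le CR^2(1+|v_k|)$. So the proof of
Lemma~\ref{restr} applies, with $\Pi_k$ and \eqref{cluster} in place of $P_k$ and
\eqref{proj}.

The argument of Section 3 now gives the result, the Cauchy--Schwarz inequality being
applied on each eigenspace of $H_V$.
\end{proof}

\end{document}
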